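\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\ind}{ind}

\title[PSC and 10/8 without periodic ends]{Positive scalar curvature and 10/8-type inequalities without periodic ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the 10/8-type inequalities of Konno and Taniguchi for spin rational homology $S^1\times S^3$'s with positive scalar curvature, using no analysis on periodic ends.
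The proof shows that any rational homology sphere occurring as a cross-section of such a $4$-manifold is spin rational homology cobordant to a connected sum of spherical $3$-manifolds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns a theorem of H.~Konno and M.~Taniguchi~\cite{KT20} which links two subjects: metrics of positive scalar curvature (PSC) on $4$-manifolds, and the 10/8-inequality.
They proved it by studying the Seiberg--Witten equations on a $4$-manifold with a periodic end.
We shall see that a handle attachment reduces it, at full strength, to the 10/8-inequality for closed orbifolds.

We begin with PSC metrics.
A \emph{rational homology $S^1\times S^3$} is a closed oriented $4$-manifold $X$ with the rational homology of $S^1\times S^3$.
A \emph{cross-section} of $X$ is a closed oriented embedded $3$-manifold representing a generator of $H_3(X;\Z)\cong\Z$.
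As $b_2(X)=0$, neither the signature nor the usual Seiberg--Witten invariant obstructs PSC metrics on $X$.
J.~Lin~\cite{L19} found an obstruction when $X$ has a homology sphere $Y$ as a cross-section: if $X$ is PSC, then its Mrowka--Ruberman--Saveliev invariant equals $-h(Y)$, where $h$ is the Fr{\o}yshov invariant~\cite{Fr10}.
Lin, D.~Ruberman and N.~Saveliev~\cite{LRS18} extended this to rational homology spheres.

The 10/8-inequality of M.~Furuta~\cite{Fu01} says that a closed spin $4$-manifold with $b^+>0$ satisfies $b^+\geq-\sigma/8+1$.
It was extended to closed orbifolds by Y.~Fukumoto and Furuta~\cite{FF00}, and to manifolds with boundary by C.~Manolescu~\cite{Ma14}.
The theorem which joins the two subjects is the following.

\begin{theo}[Konno--Taniguchi {\cite[Theorem~1.1]{KT20}}]\label{main}
Let $(X,\fraks)$ be a spin rational homology $S^1\times S^3$ which carries a PSC metric.
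Let $Y$ be a cross-section of $X$ which is a rational homology $3$-sphere, and put $\frakt=\fraks|_Y$.
Then every compact spin $4$-manifold $M$ with spin boundary $(Y,\frakt)$ satisfies
\[
b^+(M)\ \geq\ -\frac{\sigma(M)}{8}+h(Y,\frakt)+
\begin{cases}
0 & \text{if $b^+(M)=0$,}\\
1 & \text{if $b^+(M)$ is odd,}\\
2 & \text{if $b^+(M)$ is even and positive.}
\end{cases}
\]
\end{theo}

\begin{rem}
The case $X=S^1\times S^3$, $Y=S^3$ is Furuta's inequality, so any proof of Theorem~\ref{main} must contain or quote a result of that kind.
We quote only the closed case~\cite{FF00}.
\end{rem}

We deduce Theorem~\ref{main} from a statement in which gauge theory does not appear.
A \emph{spherical $3$-manifold} is a quotient $S^3/\Gamma$ by a finite, possibly trivial, subgroup $\Gamma\subset SO(4)$ acting freely on $S^3$.

\begin{theo}\label{cobordism}
Let $X$ and $(Y,\frakt)$ be as in Theorem~\ref{main}.
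There is a compact connected spin $4$-manifold $V$ with $b_1(V)=b_2(V)=0$ and
\[
\del V=-(Y,\frakt)\sqcup S_1\sqcup\dots\sqcup S_m ,
\]
where $m\geq1$ and each $S_i$ is a spherical $3$-manifold with a spin structure.
\end{theo}

To construct $V$, we lift a Schoen--Yau hypersurface $N\subset X$ to the infinite cyclic cover and take the region between $Y$ and $N$.
This region may have $b_2>0$, but its intersection form vanishes.
Attaching $3$-handles breaks $N$ into spherical $3$-manifolds.
The form then still vanishes, and it has become non-degenerate, so $b_2=0$.
To obtain Theorem~\ref{main}, we glue $V$ to $M$ and cone off the $S_i$.

The use of a minimal hypersurface in this problem was suggested by Lin~\cite{L19} and carried out, for Lin's obstruction, in~\cite{LRS18}.
The closest earlier argument is in \cite[Subsection~4.4.3]{KT20}, where Konno and Taniguchi pass to the cyclic cover, apply the classification of PSC $3$-manifolds, and obtain a weaker inequality under the extra assumption $b_1(N)=0$.
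The point added here is that this assumption is unnecessary, and that the orbifold inequality then gives the exact constants.
Coning off spherical boundary components to apply \cite{FF00} is a known device; see M.~Ue~\cite{Ue01}.
Further comparisons are made in Section~\ref{examples}.

Theorem~\ref{cobordism} also gives the following obstruction to PSC metrics.

\begin{cor}\label{cor}
Under the hypotheses of Theorem~\ref{main}, $(Y,\frakt)$ is spin rational homology cobordant to a connected sum of spherical $3$-manifolds.
\end{cor}

\begin{proof}
Remove from $V$ tubular neighborhoods of disjoint arcs joining $S_1$ to $S_2,\dots,S_m$.
The result has boundary $-Y\sqcup(S_1\#\cdots\#S_m)$ and the same fundamental group as $V$, so its $b_1$ is zero.
Its intersection form vanishes because it lies in $V$, and is non-degenerate because its boundary consists of rational homology spheres.
Hence its $b_2$ is zero too.
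\end{proof}

\section{Preliminaries}\label{prelim}

Manifolds are smooth and oriented, and homology has rational coefficients unless indicated otherwise.
Spin structures are usually left out of the notation.

Let $P$ be a compact connected $4$-manifold whose boundary components are rational homology spheres.
Then $H_2(P)\to H_2(P,\del P)$ is an isomorphism, so the intersection form of $P$ is non-degenerate.
If two such manifolds are glued along one boundary component, then $b_1$, $b^+$ and $b^-$ add, by the Mayer--Vietoris sequence.
We also need the following standard fact.

\begin{lem}\label{surgery}
If such a $P$ is spin and $\del P\neq\emptyset$, then surgeries on interior loops turn it into a spin manifold with $b_1=0$, the same spin boundary and the same $b^\pm$.
\end{lem}

\begin{proof}
Do surgery on a loop which is non-zero in $H_1(P)$, using the framing for which the spin structure extends.
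This lowers $b_1$ by one, raises $\chi$ by two and preserves $\sigma$.
If $\del P$ has $k$ components, duality gives $b_3=b_1+k-1$, so $\chi=2-k-2b_1+b_2$.
Thus $b_2$ and $b^\pm=(b_2\pm\sigma)/2$ are unchanged, and we may repeat.
\end{proof}

Now let $X$ and $Y$ be as in Theorem~\ref{main}.
Cutting $X$ along $Y$ gives a connected spin manifold $W$ with $\del W=-Y\sqcup Y$.
In the exact sequence
\[
H_j(Y)\to H_j(W)\to H_j(X)\to H_{j-1}(Y)
\]
the last map is intersection with $Y$, which is an isomorphism for $j=1$.
Hence $b_1(W)=b_2(W)=0$.
Stacking copies $W_i$ $(i\in\Z)$ of $W$ gives the infinite cyclic cover $p\colon\widetilde X\to X$.
A loop $\gamma$ in $X$ lifts to a loop in $\widetilde X$ exactly when $\gamma\cdot Y=0$.

Apart from standard facts about Dirac operators, we use only the four results stated below.
None of them involves periodic ends.

\subsection{Theorems of Schoen--Yau and Perelman}

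\begin{theo}[Schoen--Yau {\cite[proof of Theorem~1]{SY79}}]\label{SY}
A closed PSC $4$-manifold $X$ with $H_3(X;\Z)\neq0$ contains a closed connected oriented embedded hypersurface $N$ which admits a PSC metric and has $[N]\neq0$ in $H_3(X;\Z)$.
\end{theo}

Here $N$ is any homologically non-trivial component of a volume-minimizing cycle in a non-zero class.

\begin{theo}[Perelman \cite{Pe03}; see {\cite[Theorem~1.29]{Lee19}}]\label{Perelman}
A closed connected oriented PSC $3$-manifold is a connected sum of $m\geq1$ spherical $3$-manifolds and $n\geq0$ copies of $S^1\times S^2$.
\end{theo}

\subsection{The Fr{\o}yshov invariant}

We follow the conventions of \cite{Fr10}, over any fixed coefficient field; thus $h(\Sigma(2,3,5))=-1$ and $h(-Y)=-h(Y)$.
Suppose that $P$ is a compact spin $4$-manifold whose boundary has a PSC metric.
Write $P^*=P\cup([0,\infty)\times\del P)$, with the product metric on the ends.
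The Dirac operator of $\del P$ is invertible, so the Dirac operator $D^+$ of $P^*$ has an index $\ind_\C D^+(P^*)$, the difference of the dimensions of the $L^2$-kernels of $D^+$ and $D^-$.

\begin{theo}[Fr{\o}yshov \cite{Fr10}]\label{Froyshov}
Let $P$ be a compact connected spin $4$-manifold whose boundary components $Y_1,\dots,Y_k$ are rational homology spheres.
\begin{enumerate}
\item If $b_1(P)=b_2(P)=0$, then $\sum_i h(Y_i)=0$.
\item If each $Y_i$ is given a PSC metric, then
\[
\ind_\C D^+(P^*)=-\frac{\sigma(P)}8+\sum_i h(Y_i).
\]
\end{enumerate}
\end{theo}

\begin{proof}
We explain how to read these from \cite{Fr10}.
Theorem~4 there states that $-\sum_i h(Y_i)\geq b_2(P)/8$ when $P$ is spin and negative definite.
Applying it to $P$ and to $-P$ gives (1).

By the Atiyah--Patodi--Singer theorem~\cite{APS75}, $\ind_\C D^+(P^*)+\sigma(P)/8$ is a sum of terms $I_i$, where $I_i$ depends only on the Riemannian spin manifold $Y_i$.
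The number $I_i$ is the one denoted $I(g,0)$ in \cite[Section~3]{Fr10}, and the irreducible Floer group $HF^*(Y_i,I_i)$ is generated by the irreducible monopoles for this metric.
For a PSC metric there are none, so the group is zero.
But $HF^*(Y_i,I)\neq0$ for every $I\neq h(Y_i)$, by \cite[Theorem~1]{Fr10}.
Hence $I_i=h(Y_i)$, which is (2).
\end{proof}

\subsection{Fukumoto--Furuta's theorem}

\begin{theo}[Fukumoto--Furuta \cite{FF00}; see {\cite[Theorem~1]{Ue01}}]\label{FF}
Let $Z$ be a closed connected spin $4$-orbifold with $b_1(Z)=0$.
Then $\ind_\C D^+(Z)$ is even, and it is either zero or at most $b^+(Z)-1$.
\end{theo}

\section{Proof of Theorem~\ref{main}}

We first construct the manifold $V$, and then compute the Dirac index of the orbifold obtained from $M\cup_YV$.

\subsection{Main construction}

\begin{proof}[Proof of Theorem~\ref{cobordism}]
\emph{Step 1: a cobordism with zero intersection form.}
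Take $N\subset X$ as in Theorem~\ref{SY}, so that $[N]=d[Y]$ with $d\neq0$.
Since $N$ is two-sided, any loop $\gamma$ in $N$ can be pushed off $N$.
Thus $d(\gamma\cdot Y)=\gamma\cdot N=0$, and so $N$ lifts to an embedded copy $\widetilde N\subset\widetilde X$.
By compactness, $\widetilde N$ lies in the interior of
\[
U=W_{-\ell}\cup_Y\dots\cup_Y W_{\ell}
\]
for some $\ell$.
The manifold $U$ is spin, $\del U=-Y\sqcup Y$, and $b_1(U)=b_2(U)=0$.

As $b_1(U)=0$, the connected hypersurface $\widetilde N$ cuts $U$ into two pieces.
Neither piece is bounded by $\widetilde N$ alone, because $p_*[\widetilde N]=[N]\neq0$.
So one of the pieces, say $V_0$, has $\del V_0=-Y\sqcup N$ for a suitable orientation of $N$.
Intersection numbers in $V_0$ can be computed in $U$, and $H_2(U)=0$.
Therefore the intersection form of $V_0$ is identically zero.

\emph{Step 2: attaching $3$-handles.}
By Theorem~\ref{Perelman},
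\[
N\cong S_1\#\cdots\#S_m\#\,n(S^1\times S^2)
\]
with each $S_i$ spherical.
Choose disjoint $2$-spheres in $N$ as follows: $m-1$ connected-sum spheres separating the $S_i$ from one another, and one sphere $\{\mathrm{pt}\}\times S^2$ in each summand $S^1\times S^2$.
Attach $3$-handles to $V_0$ along them, and call the result $V_1$.
On the boundary this cuts $N$ along the spheres and fills in balls, so
\[
\del V_1=-Y\sqcup S_1\sqcup\dots\sqcup S_m .
\]
The spin structure extends over the handles, since the attaching region $S^2\times D^1$ has only one spin structure.

Only $3$-handles were attached, so $H_2(V_0)\to H_2(V_1)$ is onto.
Hence the intersection form of $V_1$ is identically zero as well.
It is also non-degenerate, since all components of $\del V_1$ are rational homology spheres.
It follows that $b_2(V_1)=0$.
Applying Lemma~\ref{surgery} to $V_1$ gives the required manifold $V$.
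\end{proof}

\subsection{The Dirac index}

Let $P$ be a compact connected spin $4$-manifold whose boundary components $S_i=S^3/\Gamma_i$ are spherical, and give them their round metrics.
Let $\widehat P$ be the closed orbifold obtained by gluing a cone $D^4/\Gamma_i$ to each $S_i$.
A spin structure on $S_i$ amounts to a lift of $\Gamma_i$ to $Spin(4)$, so it extends over the cone, and $\widehat P$ is spin (see also \cite[Proposition~5]{Ue01}).
The cones are contractible and the $S_i$ are rational homology spheres, so $\widehat P$ and $P$ have the same $b_1$ and $b^\pm$.
The next lemma is well known.

\begin{lem}\label{cone}
We have $\ind_\C D^+(\widehat P)=\ind_\C D^+(P^*)$.
\end{lem}

\begin{proof}
Choose a metric $g$ on $\widehat P$ which is Euclidean on the cones, with radial coordinate $r\leq1$.
On the complement of the cone points, choose a smooth positive function $u$ equal to $1/r$ on the cones.
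Putting $t=-\log r$ identifies this complement, with the metric $u^2g$, with $P^*$.
For a spinor $\phi$ of either chirality, conformal covariance of the Dirac operator~\cite{Hi74} and the scaling of the volume form give
\[
D_{u^2g}(u^{-3/2}\phi)=u^{-5/2}D_g\phi,\qquad
\|u^{-3/2}\phi\|^2_{L^2(P^*)}=\int_{\widehat P}u\,|\phi|^2\,d\mathrm{vol}_g .
\]
If $\phi$ is harmonic on $\widehat P$, the integral is finite, because $1/r$ is integrable on $D^4$.

Conversely, suppose that $\phi$ is harmonic away from the cone points and that the integral is finite.
Near a cone point, $\phi$ lifts to an $L^2$ spinor on $D^4$ which is harmonic away from $0$.
Take cut-off functions $\chi_\epsilon$ equal to $0$ for $r\leq\epsilon$ and to $1$ for $r\geq2\epsilon$, with $|d\chi_\epsilon|\leq2/\epsilon$.
Then $\|d\chi_\epsilon\|_{L^2}=O(\epsilon)$, so for every test spinor $\psi$ we have
\[
\langle\phi,D\psi\rangle_{L^2}=\lim_{\epsilon\to0}\langle\phi,D(\chi_\epsilon\psi)\rangle_{L^2}=0 .
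\]
By elliptic regularity, $\phi$ extends smoothly over $0$.
Thus $\phi\mapsto u^{-3/2}\phi$ identifies the kernels of $D^\pm$ on $\widehat P$ with their $L^2$-kernels on $P^*$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Taking the connected sum of the components of $M$ and applying Lemma~\ref{surgery}, we may assume that $M$ is connected with $b_1(M)=0$.
Let $V$ be given by Theorem~\ref{cobordism}, and put $P=M\cup_YV$.
Then $\del P=S_1\sqcup\dots\sqcup S_m$, and the closed spin orbifold $\widehat P$ satisfies
\[
b_1(\widehat P)=0,\qquad b^\pm(\widehat P)=b^\pm(P)=b^\pm(M).
\]
Theorem~\ref{Froyshov}\,(1), applied to $V$, gives $\sum_ih(S_i)=h(Y,\frakt)$.
By Lemma~\ref{cone} and Theorem~\ref{Froyshov}\,(2),
\begin{equation}\label{index}
\ind_\C D^+(\widehat P)=-\frac{\sigma(M)}8+h(Y,\frakt).
\end{equation}
Call this number $k$.
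By Theorem~\ref{FF}, $k$ is an even integer, and either $k=0$ or $k\leq b^+(M)-1$.
If $b^+(M)=0$, this gives $k\leq0$.
If $b^+(M)>0$, it gives $k\leq b^+(M)-1$.
If $b^+(M)$ is positive and even, parity improves the last bound to $k\leq b^+(M)-2$.
These are the three asserted inequalities.
\end{proof}

\section{Examples}\label{examples}

\subsection{Examples of the construction and of the obstruction}

\begin{ex}
The smallest case with $b_1(N)>0$ shows what Step~2 does.
In $U=S^3\times[0,2]$, add an unknotted tube to $S^3\times\{1\}$ to get $N\cong S^1\times S^2$.
Depending on the side on which the tube is added, $V_0$ is the boundary connected sum of $S^3\times[0,1]$ with $S^2\times D^2$ or with $S^1\times D^3$.
In the first case the $3$-handle kills $H_2(V_0)$.
In the second it produces a summand $S^1\times S^3$, which Lemma~\ref{surgery} removes.
\end{ex}

\begin{ex}
Let $Y=\Sigma(2,3,5)$ and $X=S^1\times Y$, and let $E$ be the negative definite $E_8$-plumbing.
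For $M=E$, $E\#K3$ and $E\#K3\#(S^2\times S^2)$, the pair $(b^+(M),k)$ is $(0,0)$, $(3,2)$ and $(4,2)$ respectively.
So equality occurs in each case of Theorem~\ref{main}.
\end{ex}

\begin{ex}
The number \eqref{index} is even, so $h(Y,\frakt)$ agrees modulo $2$ with the Rokhlin invariant $\sigma(M)/8$ whenever $X$ is PSC.
This recovers the congruence of \cite{L19,LRS18}.
For instance $\Sigma(2,3,7)$, which has $h=0$ and odd Rokhlin invariant, is not a cross-section of any PSC spin rational homology $S^1\times S^3$.
\end{ex}

\subsection{Comparison with other methods}

\subsubsection{Periodic ends}
The proof in \cite{KT20} needs Fredholm theory, a slice theorem and compactness on a periodic end.
It then constructs equivariant perturbations and an equivariant spin structure on the moduli space, applies divisibility theorems of Kametani and Furuta--Kametani for $KO$-theoretic Euler classes, and uses Lin's formula to bring in $h$.
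A second proof by the same authors~\cite{KT23} builds a relative Bauer--Furuta invariant on a periodic end and gives a slightly weaker inequality.
The argument above uses no result of \cite{KT20,KT23,L19,LRS18}, and gauge theory enters only through Theorems~\ref{Froyshov} and~\ref{FF}.
In exchange it quotes Perelman's classification, a deep theorem about closed $3$-manifolds which those two proofs do not use.
It also says nothing about the Mrowka--Ruberman--Saveliev invariant.

\subsubsection{Schoen--Yau's method}
In \cite[Remark~1.2]{KT23} it is suggested that minimal hypersurfaces could replace periodic ends if combined with gluing theorems for relative Bauer--Furuta invariants.
Step~2 makes such gluing theorems unnecessary, since it removes the first Betti number of $N$ before any gauge theory is done.
In \cite[Subsection~4.4.3]{KT20}, a rational homology sphere outside the subgroup of the rational homology cobordism group generated by spherical $3$-manifolds is described as a case in which the hypersurface method seems difficult to apply.
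Corollary~\ref{cor} shows that such a sphere is never a cross-section of a PSC spin rational homology $S^1\times S^3$.

A related geometric construction is due to R.~Bamler, C.~Li and C.~Mantoulidis~\cite{BLM23}.
They perform surgeries on a PSC $4$-manifold along $2$-spheres in a minimal hypersurface, replace the hypersurface by spherical $3$-manifolds, and cap these off to get PSC orbifolds.
Step~2 can be viewed as a one-sided, purely topological counterpart, in which one keeps track of the intersection form and no metric has to be constructed.

\end{document}
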